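\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\ef}{\mathfrak{e}}
\newcommand{\vf}{\mathfrak{v}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}
\title[Transcendental Rademacher series]{Rademacher series of weight $3/2$ with transcendental coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Maass--Poincar\'e series of weight $\frac32$ attached to the $k$-rank of partitions has transcendental Fourier coefficients for almost all $k$ such that $2k-1$ is prime. This gives a negative answer to an algebraicity question left open by Jin and Jo. The proof rests on a general criterion, in terms of central derivatives of twisted $L$-functions, for the algebraicity of normalized regularized inner products in weight $\frac32$.
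\end{abstract}
\maketitle

\section{Introduction}

Rademacher \cite{Ra37} expressed the partition function as an infinite series of Kloosterman sums and Bessel functions. Series of this shape are now understood as Fourier coefficients of Maass--Poincar\'e series. They have led to exact formulas for Ramanujan's mock theta function $f(q)$ in weight $\frac12$ \cite{BrO06} and for the smallest parts function in weight $\frac32$ \cite{AA16}. In these examples the series converge to rational numbers. Nothing in their definition suggests this, and one would like to know what happens in general.

In weight $\frac12$ the answer is governed by the shadow. Bruinier and Ono \cite{BO10} showed that if the shadow corresponds to a newform $G$ of weight $2$, then the coefficient at a fundamental discriminant $\Delta$ is transcendental exactly when $L'(G,\chi_\Delta,1)\neq 0$. Cheng and Duncan \cite{CD20} used this in their classification of optimal mock Jacobi forms with rational coefficients.

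In weight $\frac32$ the shadow gives no such information, since it is always a combination of unary theta functions. These have mock modular preimages with rational coefficients by Bruinier and Schwagenscheidt \cite{BS17}, and with small denominators by Li and Schwagenscheidt \cite{LS22}. However, a principal part now determines a harmonic Maass form only up to cusp forms. The Poincar\'e series is the one that is orthogonal to all cusp forms, and it need not be one of the rational choices.

This issue arises in recent work of Jin and Jo \cite{JJ26} on Garvan's $k$-rank \cite{Ga94}. Let $k\geq 2$ and $\ell=2k-1$. The moments of the modified $k$-rank give rise to a canonical vector-valued harmonic Maass form of weight $\frac32$, whose holomorphic part has components
\begin{equation}\label{eq:canonical}
\sum_{m\geq 0}g_{\ell,a}(m)\,q^{m-\frac{(\ell-2a)^2}{8\ell}},\qquad 1\leq a\leq k-1,
\end{equation}
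with $g_{\ell,a}(m)\in\Qb$ and $q:=e^{2\pi i\tau}$. Let $p_{\ell,a}(m)$ be the corresponding coefficients of the Maass--Poincar\'e series with the same principal part. Jin and Jo give convergent Rademacher series for these numbers and express all even $k$-rank moments in terms of them. They show that the $p_{\ell,a}(m)$ are rational for $2\leq k\leq 6$, and leave their algebraicity for general $k$ open \cite[Section 1.3]{JJ26}. Our main result is that algebraicity fails.

\begin{thm}\label{thm:rank}
For all primes $\ell$ outside a set of relative density zero, infinitely many of the numbers $p_{\ell,a}(m)$ are transcendental.
\end{thm}

\begin{rmk}
We do not determine the exact set of $k$ for which all coefficients are algebraic. In particular, Theorem~\ref{thm:rank} makes no claim for composite $\ell$, and we do not show that the exceptional set of primes is finite. Proposition~\ref{prop:gonality} gives a sufficient condition for an individual prime in terms of a class number.
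\end{rmk}

Theorem~\ref{thm:rank} comes from a criterion that holds for every index. For $N\in\Nb$ let $\rho_N$ be the Weil representation on $\Cb[\Zb/2N\Zb]$. We write the holomorphic part of a harmonic Maass form $F$ of weight $\frac32$ for $\overline\rho_N$ as
\[
F^+=\sum_{r\bmod 2N}\ \sum_{\Delta\equiv r^2\,(4N)}a_F(\Delta,r)\,q^{-\frac{\Delta}{4N}}\ef_r,
\]
and call the terms with $\Delta\geq 0$ its principal part. We say that the principal part is \emph{admissible} if its coefficients are rational and it is supported on indices $\Delta$ coprime to $2N$.

Let $g$ be a cuspidal newform of weight $\frac32$ for $\overline\rho_N$ with real algebraic coefficients. Denote by $\epsilon_c=\pm1$ its eigenvalues under the involutions $W_c$, $c\parallel N$, and by $G=\sum\lambda_nq^n$ the corresponding newform of weight $2$ and level $N$ (see Section~\ref{sec:prelim}). Let $\mathcal D_N$ be the set of positive fundamental discriminants, including $1$, that are coprime to $2N$ and squares modulo $4N$. For $\Delta\in\mathcal D_N$ fix $r_\Delta$ with $r_\Delta^2\equiv\Delta\pmod{4N}$, and put
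\begin{equation}\label{eq:A}
\begin{split}
\beta_\Delta(n)&:=\frac1n\sum_{d\mid n}\mu(d)\leg{\Delta}{d}\lambda_{n/d},\\
A_{F,g}(\Delta)&:=\sum_{c\parallel N}\epsilon_c\sum_{n\geq 1}\beta_\Delta(n)\,a_F\big(\Delta n^2,nW_c(r_\Delta)\big).
\end{split}
\end{equation}
The last sum is finite and depends only on the principal part of $F$.

\begin{thm}\label{thm:criterion}
Let $F$ be a harmonic Maass form of weight $\frac32$ for $\overline\rho_N$ with holomorphic shadow, admissible principal part and rational coefficients $a_F(\Delta,r)$. Then $(F,g)^{\reg}/(g,g)$ is algebraic if and only if
\[
A_{F,g}(\Delta)\,L'(G,\chi_\Delta,1)=0\qquad\text{for all }\Delta\in\mathcal D_N.
\]
\end{thm}

For prime index all cusp forms are new, and we obtain the following consequence.

\begin{cor}\label{cor:prime}
Let $N$ be prime, and let $R$ be a harmonic Maass form of weight $\frac32$ for $\overline\rho_N$ with holomorphic shadow and admissible principal part that is orthogonal to all cusp forms. Then $R^+$ has algebraic coefficients if and only if $A_{R,g}(\Delta)L'(G,\chi_\Delta,1)=0$ for all newforms $g$ and all $\Delta\in\mathcal D_N$.
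\end{cor}

To prove Theorem~\ref{thm:criterion}, we evaluate the inner product by Stokes' theorem. Modulo algebraic numbers it becomes a linear combination of coefficients of a harmonic Maass form of weight $\frac12$. If only one discriminant occurs, the result is then the theorem of Bruinier and Ono, which is based on a transcendence theorem of Waldschmidt and Scholl \cite{Sc86}. The principal part of \eqref{eq:canonical} involves many discriminants, and we use W\"ustholz's analytic subgroup theorem to exclude cancellation between them.

For Theorem~\ref{thm:rank} it remains to find one discriminant that contributes. A congruence of Jin and Jo supplies discriminants of size about $\ell^2$ with $A_{F,g}(\Delta)\neq0$. We choose one for which a related class number is small. The corresponding twisted Heegner divisor then has too few points to be torsion, by Abramovich's bound for the gonality of modular curves.

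Section~\ref{sec:prelim} collects the facts that we need about harmonic Maass forms, inner products, Hecke operators and the $k$-rank. In Section~\ref{sec:diff} we study differentials of the third kind attached to Heegner divisors. Theorem~\ref{thm:criterion} and Corollary~\ref{cor:prime} are proved in Section~\ref{sec:criterion}, and Theorem~\ref{thm:rank} in Section~\ref{sec:rank}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Harmonic Maass forms}
Let $\rho_N$ be the Weil representation of $\mathrm{Mp}_2(\Zb)$ attached to $\Zb/2N\Zb$ with the quadratic form $r^2/4N$. We write $\tau=u+iv$ and $\xi:=2iv^\kappa\overline{\partial/\partial\overline\tau}$ in weight $\kappa$. Throughout, forms of weight $\frac12$ transform with $\rho_N$ and forms of weight $\frac32$ with $\overline\rho_N$. In both cases the components are symmetric under $r\mapsto-r$.

We denote the spaces of cuspidal, holomorphic and weakly holomorphic forms by $S_\kappa\subset M_\kappa\subset M^!_\kappa$. They have bases with rational coefficients by \cite{McG03}. Let $H_{3/2}$ be the space of harmonic Maass forms $F$ with $\xi F\in M_{1/2}$, and $H_{1/2}$ the space of harmonic Maass forms $f$ with $\xi f\in S_{3/2}$. For $f\in H_{1/2}$ we write
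\[
f^+=\sum_{r\bmod 2N}\ \sum_{\Delta\equiv r^2\,(4N)}c_f(\Delta,r)\,q^{\frac{\Delta}{4N}}\ef_r,
\]
and call the terms with $\Delta<0$ its principal part. Every symmetric principal part occurs \cite[Proposition 3.11]{BF04}. We call $f$ \emph{real} if all $c_f(\Delta,r)$ are real. A real principal part is attained by a real $f$, as one sees by averaging $f(\tau)$ and $\overline{f(-\overline\tau)}$.

For $c\parallel N$, the involution $W_c$ of $\Zb/2N\Zb$ is defined by
\[
W_c(r)\equiv-r\pmod{2c},\qquad W_c(r)\equiv r\pmod{2N/c}.
\]
It acts on all the spaces above by permuting components. If $\Delta$ is coprime to $2N$, the $W_c$ permute the classes $r\bmod 2N$ with $r^2\equiv\Delta\pmod{4N}$ simply transitively.

Let $\theta_N:=\sum_{n\in\Zb}q^{n^2/4N}\ef_n$. The space $M_{1/2}$ is spanned by the forms $\theta_{N/d^2}\mid U_d\mid W_c$ with $d^2\mid N$ and $c\parallel N$, where $U_d$ is the usual index raising operator (see \cite[Section 2]{BS17}).

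\subsection{Regularized inner products}\label{subsec:inner}
For $F\in H_{3/2}$ and $g\in S_{3/2}$ put
\[
(F,g)^{\reg}:=\lim_{T\to\infty}\int_{\mathcal F_T}\langle F(\tau),g(\tau)\rangle\,v^{3/2}\,\frac{du\,dv}{v^2},
\]
where $\mathcal F_T$ is the part of the standard fundamental domain with $v\leq T$. For $f\in H_{1/2}$ we also have the finite sum
\[
\{F,f\}:=\sum_{\Delta,r}a_F(\Delta,r)\,c_f(\Delta,r).
\]
Stokes' theorem gives, as in \cite[Proposition 3.5]{BF04},
\begin{equation}\label{eq:stokes}
\{F,f\}=\begin{cases}(F,\xi f)^{\reg}&\text{if }F\in M^!_{3/2},\\ (f,\xi F)&\text{if }f\in M_{1/2}.\end{cases}
\end{equation}
By the second case, an element of $H_{3/2}$ with vanishing principal part is a cusp form. Hence, for an orthogonal basis $\{g\}$ of $S_{3/2}$,
\begin{equation}\label{eq:R}
R_F:=F-\sum_g\frac{(F,g)^{\reg}}{(g,g)}\,g
\end{equation}
is the only element of $H_{3/2}$ that has the principal part of $F$ and is orthogonal to $S_{3/2}$.

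Maass--Poincar\'e series of negative index have this orthogonality property. For spectral parameter $\Re(s)>1$ it follows by unfolding, since a cusp form has no Fourier coefficients of negative index. It persists under analytic continuation to the harmonic point $s=\frac34$.

\begin{lemma}\label{lemma:rational}
If $R\in H_{3/2}$ has rational principal part, then some $F\in H_{3/2}$ with the same principal part has rational coefficients $a_F(\Delta,r)$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1(2)]{LS22}, for every $M\in\Nb$ a nonzero multiple of $\theta_M$ is the shadow of a mock modular form with rational coefficients. Applying $U_d$ and $W_c$, we get $F_i\in H_{3/2}$ with rational holomorphic parts whose shadows form a basis of $M_{1/2}$. Let $\vartheta_j$ be a basis of $M_{1/2}$ with rational coefficients. The matrix $(\{F_i,\vartheta_j\})$ is rational, and it is invertible by \eqref{eq:stokes}. The numbers $\{R,\vartheta_j\}$ are rational too, so a rational combination $F'$ of the $F_i$ has the same shadow as $R$. Now $R-F'\in M^!_{3/2}$ has rational principal part. It therefore shares this principal part with some $F''\in M^!_{3/2}$ with rational coefficients, and we take $F=F'+F''$.
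\end{proof}

\subsection{Hecke operators and newforms}\label{subsec:hecke}
For a prime $p\nmid2N$ we normalize the Hecke operators by
\begin{equation}\label{eq:hecke}
\begin{split}
a_{F\mid T_p}(\Delta,r)&=a_F(p^2\Delta,pr)+\leg{\Delta}{p}a_F(\Delta,r)+p\,a_F(\Delta/p^2,r/p),\\
c_{f\mid T_p}(\Delta,r)&=p\,c_f(p^2\Delta,pr)+\leg{\Delta}{p}c_f(\Delta,r)+c_f(\Delta/p^2,r/p).
\end{split}
\end{equation}
With this normalization they commute with $\xi$ (see \cite[Section 7]{BO10}), and they commute with the $W_c$. From \eqref{eq:hecke} one reads off that $\{F\mid T_p,f\}=\{F,f\mid T_p\}$, and that $T_p$ acts on $M_{1/2}$ by $p+1$.

We also have $(F\mid T_p,g)^{\reg}=(F,g\mid T_p)^{\reg}$. Indeed, the horocycle averages of the integrands involved decay exponentially at every cusp. So on any congruence subgroup the truncation heights may tend to infinity independently, and the usual proof of self-adjointness applies.

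The space $S_{3/2}$ is isomorphic to the space of Jacobi cusp forms of weight $2$ and index $N$ \cite[\S5]{EZ85}. By Skoruppa and Zagier \cite{SZ88}, its new subspace has an orthogonal basis of eigenforms $g$. Each $g$ spans its Hecke eigenspace in $S_{3/2}$ and has the same eigenvalues $\lambda_p$ as a newform $G=\sum\lambda_nq^n\in S_2(\Gamma_0(N))$. In particular $g\mid W_c=\epsilon_cg$, and we can and do take $g$ with real algebraic coefficients.

We fix a prime $p_0\equiv1\pmod{2N}$ and put $E:=T_{p_0}-p_0-1$. This operator annihilates $M_{1/2}$, and it acts on $g$ by $\lambda_{p_0}-p_0-1\neq0$. The following lemma is a variant of \cite[Lemma 7.3]{BO10}.

\begin{lemma}\label{lemma:f}
For each newform $g$ there is a real $f_g\in H_{1/2}$ with algebraic principal part such that $\xi f_g=g/(g,g)$ and $f_g\mid W_c=\epsilon_cf_g$, and such that $f_g\mid(T_p-\lambda_p)$ is weakly holomorphic with algebraic coefficients for all $p\nmid2N$. For $\Delta\in\mathcal D_N$ and $n$ coprime to $2N$ we have
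\begin{equation}\label{eq:squares}
c_{f_g}(\Delta n^2,nr_\Delta)\equiv\beta_\Delta(n)\,c_{f_g}(\Delta,r_\Delta)\pmod{\Qbar}.
\end{equation}
\end{lemma}

\begin{proof}
The functional $g'\mapsto(g',g)/(g,g)$ on $S_{3/2}$ is given by a Hecke projector. Hence it is a finite combination of Fourier coefficients with real algebraic weights. By \eqref{eq:stokes}, there is a real $f$ with algebraic principal part and $\xi f=g/(g,g)$. After averaging over the $W_c$ with the signs $\epsilon_c$, we may assume that $f\mid W_c=\epsilon_cf$. Put $f_g:=(\lambda_{p_0}-p_0-1)^{-1}f\mid E$.

The form $f\mid(T_p-\lambda_p)$ is weakly holomorphic with algebraic principal part. So it is the sum of a form with algebraic coefficients and an element of $M_{1/2}$, and $E$ annihilates the latter. Thus the coefficients of $f_g$ satisfy the Hecke recursions modulo $\Qbar$. By \eqref{eq:hecke}, for $p\nmid m$ the numbers $w_j:=p^jc_{f_g}(\Delta m^2p^{2j},mp^jr_\Delta)$ satisfy
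\[
w_1\equiv\left(\lambda_p-\leg{\Delta}{p}\right)w_0,\qquad w_{j+1}\equiv\lambda_pw_j-pw_{j-1}\quad(j\geq1).
\]
The numbers $p^j\beta_\Delta(p^j)$ satisfy the same recursion, and $\beta_\Delta$ is multiplicative. This gives \eqref{eq:squares}.
\end{proof}

\subsection{The $k$-rank lift}\label{subsec:rank}
Let $\ell=2k-1\geq5$ be prime and $N=2\ell$. Put
\[
\vf_r:=\ef_r+\ef_{-r}-\ef_{W_\ell(r)}-\ef_{-W_\ell(r)}.
\]
The vectors $\vf_{\ell-2a}$ with $1\leq a\leq k-1$ form a basis of the subspace on which $W_2$ and $W_\ell$ act by $-1$. The multiplier system of the canonical lift is the restriction of $\overline\rho_N$ to this subspace \cite[Section 2.2]{JJ26}. So we may view the lift as an element $F_\ell\in H_{3/2}$ with
\begin{equation}\label{eq:Fl}
F_\ell^+=\sum_{a=1}^{k-1}\sum_{m\geq0}g_{\ell,a}(m)\,q^{-\frac{(\ell-2a)^2-8\ell m}{8\ell}}\,\vf_{\ell-2a}.
\end{equation}
Its coefficients are rational \cite[(1.4)]{JJ26}. Its principal part is admissible and supported on $\Delta<\ell^2$. By Section~\ref{subsec:inner}, the $p_{\ell,a}(m)$ are the corresponding coefficients of $R_{F_\ell}$.

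We need only one further property of $F_\ell$. Let
\[
\mathcal A(\zeta):=(\zeta^{1/2}-\zeta^{-1/2})\prod_{n\geq1}\frac{(1-\zeta q^n)(1-\zeta^{-1}q^n)}{(1-q^n)^2},
\]
and let $K_{\ell,a}(m)$ be the coefficient of $q^m\zeta^{(\ell-2a)/2}$ in $\mathcal A(\zeta^2)\mathcal A(\zeta)^{\ell-4}$. By \cite[Theorem 3.8]{JJ26}, there is an integer $e_\ell$ such that all $2^{e_\ell}g_{\ell,a}(m)$ are $2$-integral and
\begin{equation}\label{eq:JJ}
2^{e_\ell}g_{\ell,a}(m)\equiv K_{\ell,a}(m)\pmod2.
\end{equation}

Let $S^-\subset S_{3/2}$ be the subspace on which $W_2$ and $W_\ell$ act by $-1$. It is spanned by newforms. Indeed, there are no Jacobi cusp forms of weight $2$ and index $2$, so all oldforms have the shape $\phi\mid V_2$ with $\phi$ of index $\ell$. The coefficients of $\phi$ depend only on the discriminant \cite[Theorem 2.2]{EZ85}, and hence so do those of $\phi\mid V_2$ at odd $r$. Since $W_2$ fixes the even classes, it fixes all oldforms, which are therefore orthogonal to $S^-$.

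\section{Differentials of the third kind}\label{sec:diff}

Let $X=X_0(N)$, and let $J$ be its Jacobian. A meromorphic differential on $X$ is called \emph{canonical} if it has at most simple poles and its integrals over all closed paths avoiding the poles are purely imaginary. Its residues are then real, and it is determined by its residue divisor. For a divisor $Z$ of degree zero with complex coefficients, supported on $X(\Qbar)$, we write $[Z]$ for its class in $J(\Qbar)\otimes_\Zb\Cb$.

\subsection{A transcendence lemma}
We use W\"ustholz's analytic subgroup theorem \cite{Wu89} in the following form (see \cite[Chapter 6]{HW22}). Let $\mathcal G$ be a connected commutative algebraic group over $\Qbar$. Suppose that $x\in\Lie\mathcal G_\Cb$ satisfies $\exp(x)\in\mathcal G(\Qbar)$, and that a linear form $\varphi$ on $\Lie\mathcal G$ defined over $\Qbar$ vanishes at $x$. Then there is a connected algebraic subgroup $\mathcal H$ over $\Qbar$ with $x\in\Lie\mathcal H_\Cb\subset\ker\varphi$.

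For integral residues, the next lemma is the theorem of Waldschmidt and Scholl \cite{Sc86}. We need it for algebraic residues.

\begin{lemma}\label{lemma:trans}
Let $\omega$ be a canonical differential whose residue divisor $Z$ has algebraic coefficients and is supported on $X(\Qbar)$. Then $\omega$ is defined over $\Qbar$ if and only if $[Z]=0$.
\end{lemma}

\begin{proof}
If $[Z]=0$, then $Z=\sum\alpha_i\operatorname{div}(\psi_i)$ with $\psi_i\in\Qbar(X)^\times$ and real algebraic $\alpha_i$. By uniqueness, $\omega=\sum\alpha_i\,d\log\psi_i$.

Conversely, suppose that $\omega$ is defined over $\Qbar$. Choose a nonempty finite set $\Sigma\subset X(\Qbar)$ containing its poles. Let $\mathcal J$ be the generalized Jacobian with modulus $\Sigma$, which is an extension of $J$ by a torus. We view $\omega$ as a linear form on $\Lie\mathcal J$, and $H_1(X\setminus\Sigma,\Zb)$ as the kernel of the exponential map. Let $\overline{\mathcal J}$ be the complex conjugate group, and put $\mathcal G:=\mathcal J\times\overline{\mathcal J}$ and $\varphi:=\omega\oplus\overline\omega$. Both are defined over $\Qbar$. For $\gamma\in H_1(X\setminus\Sigma,\Zb)$ we have
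\[
\exp(\gamma,\overline\gamma)=0,\qquad\varphi(\gamma,\overline\gamma)=2\Re\int_\gamma\omega=0.
\]
Apply the analytic subgroup theorem to a basis of $H_1(X\setminus\Sigma,\Zb)$ and add the resulting subgroups. We obtain a connected $\mathcal H\subset\mathcal G$ whose Lie algebra lies in $\ker\varphi$ and contains all $(\gamma,\overline\gamma)$.

By the Hodge decomposition, the images of these vectors span $\Lie(J\times\overline J)_\Cb$. So $\mathcal H$ surjects onto $J\times\overline J$, and $\mathcal G/\mathcal H$ is a torus. Thus $\varphi$ is a linear combination of logarithmic derivatives of characters of $\mathcal G$. Restricting to $\mathcal J$ and pulling back to $X\setminus\Sigma$, we find that $\omega$ is a linear combination of logarithmic derivatives of rational functions. Hence $[Z]=0$.
\end{proof}

\subsection{Twisted Heegner divisors}
Let $\Delta\in\mathcal D_N$ and $r=r_\Delta$. For $D<0$ with $D\equiv s^2\pmod{4N}$, define
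\[
Z_\Delta(D,s):=\sum_Q\frac{\chi_\Delta(Q)}{w_Q}\,z_Q.
\]
Here $Q$ runs through the $\Gamma_0(N)$-classes of positive definite integral binary quadratic forms of discriminant $D\Delta$ with first coefficient divisible by $N$ and middle coefficient congruent to $rs$ modulo $2N$. Moreover, $z_Q\in X$ is the associated CM point, $w_Q$ is the order of its stabilizer in $\Gamma_0(N)/\{\pm1\}$, and $\chi_\Delta(Q)$ is the genus character of \cite{GKZ87}. For a real $f\in H_{1/2}$ put
\[
Z_\Delta(f):=\sum_{D<0}\sum_sc_f(D,s)\,Z_\Delta(D,s).
\]
We need two results of Bruinier and Ono \cite[Lemma 5.1 and Theorem 5.4]{BO10}.
\begin{enumerate}[(a)]
\item The group $\mathrm{Gal}(\Qbar/\Qb)$ acts on $Z_\Delta(D,s)$ through the character of $\Qb(\sqrt\Delta)$.
\item There is a canonical differential on $X$ with the expansion
\begin{equation}\label{eq:eta}
\eta_\Delta(f)=\Bigg(\varrho-\sqrt\Delta\sum_{n\geq1}\sum_{m\mid n}\leg{\Delta}{n/m}m\,c_f(\Delta m^2,mr)\,q^n\Bigg)\frac{dq}{q}
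\end{equation}
for a constant $\varrho$. Its residue divisor is $Z_\Delta(f)$ plus a divisor supported on the cusps. If $\Delta>1$, this cuspidal divisor and $\varrho$ vanish.
\end{enumerate}

The Hecke correspondences $T_n$ on $X$, for $n$ coprime to $2N$, are defined over $\Qb$. They preserve canonical differentials and commute with taking residue divisors. Comparing \eqref{eq:hecke} and \eqref{eq:eta} gives
\begin{equation}\label{eq:equiv}
T_p\,\eta_\Delta(f)=\eta_\Delta(f\mid T_p)\qquad(\Delta>1).
\end{equation}

Now fix a newform $g$. The operator $E=T_{p_0}-p_0-1$ annihilates divisors supported on the cusps, because $p_0\equiv1\pmod N$. By multiplicity one, there is a real algebraic combination $t_0$ of the $T_n$ which maps $S_2(\Gamma_0(N))$ onto $\Cb G$, and we scale it so that $t:=t_0E$ fixes $G$. Thus $t=\sum t_nT_n$ with $\sum t_n\lambda_n=1$. We put
\[
y_\Delta(g):=[t\,Z_\Delta(f_g)].
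\]
This is the $G$-isotypic part of the Heegner divisor attached to $f_g$. As a consequence of the Gross--Zagier formula,
\begin{equation}\label{eq:GZ}
y_\Delta(g)=0\iff L'(G,\chi_\Delta,1)=0.
\end{equation}
See \cite[Theorem C]{GKZ87} for $\Delta=1$ and \cite[Theorem 7.8]{BO10} for the twisted case. We use \eqref{eq:GZ} only to state the criterion in terms of $L$-functions. It is not needed for Theorem~\ref{thm:rank}.

\begin{prop}\label{prop:indep}
Let $\alpha_\Delta$, for $\Delta\in\mathcal D_N$, be real algebraic numbers, almost all zero. Then $\sum_\Delta\alpha_\Delta c_{f_g}(\Delta,r_\Delta)$ is algebraic if and only if $\alpha_\Delta y_\Delta(g)=0$ for all $\Delta$.
\end{prop}

\begin{proof}
Call the sum $C$, and put $\eta:=-\sum_\Delta\alpha_\Delta\Delta^{-1/2}\eta_\Delta(f_g)$. By \eqref{eq:squares}, \eqref{eq:eta} and M\"obius inversion, the $n$-th coefficient of $\eta$ is congruent to $\lambda_nC$ modulo $\Qbar$ for $n$ coprime to $2N$. So the first coefficient of $t\eta$ is congruent to $C$.

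The residue divisor of $E\eta$ has algebraic coefficients and is supported on CM points. Hence $E\eta$ is the sum of a differential defined over $\Qbar$ and a holomorphic one. Applying $t_0$, we get
\[
t\eta=\omega'+\gamma\,G\,\frac{dq}{q}
\]
with $\omega'$ defined over $\Qbar$ and $\gamma\in\Cb$. Comparing first coefficients gives $\gamma\equiv C\pmod{\Qbar}$. Thus $C$ is algebraic if and only if $t\eta$ is defined over $\Qbar$. Since $t\eta$ is canonical, Lemma~\ref{lemma:trans} shows that this happens if and only if
\[
\sum_\Delta\alpha_\Delta\Delta^{-1/2}y_\Delta(g)=0\quad\text{in }J(\Qbar)\otimes\Cb.
\]
Let $\mathrm{Gal}(\Qbar/\Qb)$ act on the first tensor factor. By (a), the summands lie in eigenspaces for distinct characters. So the sum vanishes only if each term does.
\end{proof}

\section{Proofs of Theorem~\ref{thm:criterion} and Corollary~\ref{cor:prime}}\label{sec:criterion}

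Let $F$ and $g$ be as in Theorem~\ref{thm:criterion}, and put $e:=\lambda_{p_0}-p_0-1\neq0$. Since $E$ annihilates $\xi F\in M_{1/2}$, the form $F\mid E$ is weakly holomorphic. By \eqref{eq:stokes} and the two adjointness properties in Section~\ref{subsec:hecke},
\begin{align*}
e\,\frac{(F,g)^{\reg}}{(g,g)}&=(F\mid E,\xi f_g)^{\reg}=\{F\mid E,f_g\}=\{F,f_g\mid E\}\\
&=e\,\{F,f_g\}+\{F,f_g\mid(T_{p_0}-\lambda_{p_0})\}.
\end{align*}
The last term is algebraic by Lemma~\ref{lemma:f}, and so are the terms of $\{F,f_g\}$ of negative index.

As the principal part of $F$ is admissible, each remaining index can be written uniquely as $(\Delta n^2,nW_c(r_\Delta))$ with $\Delta\in\mathcal D_N$, $c\parallel N$ and $n$ coprime to $2N$. Using \eqref{eq:squares} and $f_g\mid W_c=\epsilon_cf_g$, we obtain
\[
\frac{(F,g)^{\reg}}{(g,g)}\equiv\sum_{\Delta\in\mathcal D_N}A_{F,g}(\Delta)\,c_{f_g}(\Delta,r_\Delta)\pmod{\Qbar}.
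\]
The numbers $A_{F,g}(\Delta)$ are real and algebraic, so Proposition~\ref{prop:indep} gives
\begin{equation}\label{eq:criterion}
\frac{(F,g)^{\reg}}{(g,g)}\in\Qbar\iff A_{F,g}(\Delta)\,y_\Delta(g)=0\ \text{ for all }\Delta\in\mathcal D_N.
\end{equation}
Together with \eqref{eq:GZ}, this proves Theorem~\ref{thm:criterion}.

For Corollary~\ref{cor:prime}, choose $F$ as in Lemma~\ref{lemma:rational}, so that $R=R_F$. Since $N$ is prime, the newforms are an orthogonal basis of $S_{3/2}$, and they have algebraic coefficients. By \eqref{eq:R}, the series $R^+$ has algebraic coefficients if and only if all $(F,g)^{\reg}/(g,g)$ are algebraic. Now apply Theorem~\ref{thm:criterion}.

\section{Proof of Theorem~\ref{thm:rank}}\label{sec:rank}

Let $\ell=2k-1\geq5$ be prime and $N=2\ell$. We use the terms of \eqref{eq:Fl} with $m=1$ and $a=2b-1$. Their indices are
\begin{equation}\label{eq:Deltab}
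\Delta_b(\ell):=(\ell+2-4b)^2-8\ell=(\ell-2-4b)^2-32b.
\end{equation}
Call $b\in\Nb$ \emph{good} for $\ell$ if
\[
4b\leq\ell,\qquad\binom{k-1}{b}\text{ is odd},\qquad\Delta_b(\ell)\text{ is squarefree},\qquad9\Delta_b(\ell)>\ell^2.
\]
In this case $\Delta_b(\ell)$ belongs to $\mathcal D_N$, exceeds $1$, and is congruent to $1$ modulo $8$.

\subsection{Isolating a discriminant}

\begin{lemma}\label{lemma:isolated}
If $b$ is good for $\ell$, then $A_{F_\ell,g}(\Delta_b(\ell))\neq0$ for every newform $g\in S^-$.
\end{lemma}

\begin{proof}
The principal part of $F_\ell$ is supported on odd indices below $\ell^2$. So only $n=1$ contributes to \eqref{eq:A}, and $A_{F_\ell,g}(\Delta_b(\ell))=\pm4g_{\ell,2b-1}(1)$. Put $x=\zeta^{-1}$. Modulo $2$, the coefficient of $q$ in $\mathcal A(\zeta^2)\mathcal A(\zeta)^{\ell-4}$ is
\[
\zeta^{\frac{\ell-2}{2}}(1+x)^{\ell-2}(x^{-2}+x^{-1}+x+x^2)\equiv\zeta^{\frac{\ell+2}{2}}(1+x^2)^{k-1}(1+x^3).
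\]
Hence $K_{\ell,2b-1}(1)$ is congruent to the coefficient of $x^{2b}$ in $(1+x^2)^{k-1}(1+x^3)$, which is $\binom{k-1}{b}$. This is odd, so $g_{\ell,2b-1}(1)\neq0$ by \eqref{eq:JJ}.
\end{proof}

\begin{prop}\label{prop:gonality}
Let $b$ be good for $\ell$, and put $\Delta=\Delta_b(\ell)$. Suppose that there is a fundamental discriminant $D<0$, coprime to $2\ell\Delta$ and a square modulo $8\ell$, such that the class number $h:=h(D\Delta)$ is at most $\ell/200$. Then infinitely many $p_{\ell,a}(m)$ are transcendental.
\end{prop}

\begin{proof}
Let $s^2\equiv D\pmod{8\ell}$, and let $f_0\in H_{1/2}$ be real with principal part $q^{D/8\ell}\vf_s$. The discriminant $D\Delta<-4$ is fundamental and coprime to $N$. So $Z:=Z_\Delta(f_0)$ consists of $4h$ distinct points with coefficients $\pm1$. It has degree zero by (b).

We claim that its class $P\in J(\Qb(\sqrt\Delta))$ is not torsion. Suppose that it is. Since $\Delta>1$ is squarefree and congruent to $1$ modulo $8$, it has a prime factor $p\geq5$, and $J$ has good reduction at $p$. The prime of $\Qb(\sqrt\Delta)$ above $p$ has ramification index $2<p-1$, so reduction modulo this prime is injective on torsion points \cite[Appendix]{Ka81}. By (a), the conjugate of $P$ is $-P$, and conjugate points have the same reduction. Hence $2P=0$, and $2Z$ is the divisor of a function of degree $4h\leq\ell/50$. But by Abramovich \cite{Ab96}, a nonconstant function on $X_0(N)$ has degree at least
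\[
\frac{7}{800}\,[\mathrm{SL}_2(\Zb):\Gamma_0(N)]=\frac{21(\ell+1)}{800}>\frac{\ell}{50}.
\]
This proves the claim, so $[Z]\neq0$.

Next, if $f\in M^!_{1/2}$ is real with algebraic principal part, then $[Z_\Delta(f)]=0$. Indeed, after changing $f$ by an element of $M_{1/2}$ we may assume that all its coefficients are algebraic, and then \eqref{eq:eta} and Lemma~\ref{lemma:trans} apply. We use this twice.

First, applied to $f_g\mid(T_p-\lambda_p)$ and combined with \eqref{eq:equiv}, it shows that $[Z_\Delta(f_g)]$ lies in the Hecke eigenspace of $G$. Hence $[Z_\Delta(f_g)]=y_\Delta(g)$. Second, by \eqref{eq:stokes} the form $f_0-\sum_g\{g,f_0\}f_g$ is weakly holomorphic, where $g$ runs through the newforms in $S^-$. Therefore
\[
0\neq[Z]=\sum_g\{g,f_0\}\,y_\Delta(g),
\]
and $y_\Delta(g_0)\neq0$ for some newform $g_0\in S^-$.

By Lemma~\ref{lemma:isolated} and \eqref{eq:criterion}, the number $\gamma_g:=(F_\ell,g)^{\reg}/(g,g)$ is transcendental for $g=g_0$. We have $F_\ell-R_{F_\ell}=\sum_g\gamma_gg$, again summed over the newforms in $S^-$. Choose a $\Qbar$-linear map $\varphi\colon\Cb\to\Qbar$ with $\varphi(1)=0$ and $\varphi(\gamma_{g_0})=1$. Applying $\varphi$ to the coefficients of $R_{F_\ell}^+$ gives the nonzero cusp form $-\sum_g\varphi(\gamma_g)g$. It has infinitely many nonzero coefficients, and the corresponding $p_{\ell,a}(m)$ are transcendental.
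\end{proof}

\subsection{Small class numbers}
Theorem~\ref{thm:rank} follows from Proposition~\ref{prop:gonality} and the next result.

\begin{prop}\label{prop:density}
For all primes $\ell$ outside a set of relative density zero, there exist $b$ and $D$ as in Proposition~\ref{prop:gonality}.
\end{prop}

By Lucas' theorem, $\binom{k-1}{b}$ is odd exactly when each binary digit of $b$ is at most the corresponding digit of $k-1$. Such numbers are well distributed modulo odd integers.

\begin{lemma}\label{lemma:digits}
Let $I$ be a set of $n\geq1$ nonnegative integers, and choose $b$ uniformly among the $2^n$ sums of distinct powers $2^i$ with $i\in I$. Then for every odd $M$ and every $c$,
\[
\left|\Pr(b\equiv c\bmod M)-\frac1M\right|\leq n^{-1/2}.
\]
\end{lemma}

\begin{proof}
Multiplication by $2^i$ permutes the nonzero classes modulo $M$. By Fourier inversion and H\"older's inequality, the left-hand side is therefore at most
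\[
\frac1M\sum_{\nu=1}^{M-1}\prod_{i\in I}\left|\cos\frac{\pi\nu2^i}{M}\right|\leq\frac1M\sum_{\nu=1}^{M-1}\left|\cos\frac{\pi\nu}{M}\right|^n\leq\int_{-1/2}^{1/2}\cos^n(\pi x)\,dx.
\]
Now use $\cos(\pi x)\leq e^{-\pi^2x^2/2}$ for $|x|\leq\frac12$.
\end{proof}

We also use the following result of Granville and Soundararajan \cite[Proposition 2.2]{GS03}. For all but $O(Y^{1/4})$ primitive characters $\chi$ of conductor at most $Y$,
\begin{equation}\label{eq:GS}
L(1,\chi)=(1+o(1))\prod_{p\leq(\log Y)^8}\left(1-\frac{\chi(p)}{p}\right)^{-1}\qquad(Y\to\infty).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
We choose parameters $B\geq7$, $z$ and $j$, each large in terms of the previous ones. Let $\Pi$ be the product of the odd primes up to $z$, and divide the primes $\ell$ into residue classes modulo $2^{j+1}\Pi$. We keep only the classes with the following two properties.
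\begin{enumerate}[(i)]
\item There is a prime $\delta\leq B$ with $\delta\equiv7\pmod8$ and $\leg{\ell}{\delta}=1$.
\item At least $j/4$ of the last $j$ binary digits of $k-1=(\ell-1)/2$ equal $1$.
\end{enumerate}
The proportion of discarded classes tends to $0$ as $B,j\to\infty$. Fix one of the remaining classes, and put $D:=-\delta$. By quadratic reciprocity, $D$ is a square modulo $8\ell$. It suffices to find one $b$ that works for all primes in this class apart from a set of upper relative density $O(1/z)$.

\emph{Step 1: the choice of $b$.}
There is a class $c\bmod\Pi$ such that $b\equiv c\pmod\Pi$ implies
\begin{equation}\label{eq:local}
p\nmid\Delta_b(\ell)\ \text{ for }p\leq z,\qquad\leg{D\Delta_b(\ell)}{p}=-1\ \text{ for }B<p\leq z.
\end{equation}
Indeed, $\Delta_b(\ell)$ is odd, and for odd $p\leq B$ we can require $p\mid\ell+2-4b$. For $p>B$ the polynomial $x^2-8\ell$ represents both a nonzero square and a nonsquare modulo $p$, since it has at most two zeros and its Legendre symbols add up to $-1$.

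Apply Lemma~\ref{lemma:digits} to the positions of the digits $1$ in (ii), and put
\[
\sigma(b):=\sum_{z<p\leq2^j,\ p\mid b}\frac1p.
\]
The event $b\equiv c\pmod\Pi$ has probability $1/\Pi+O(j^{-1/2})$. The expectation of $\sigma(b)$ times the indicator function of this event is at most
\[
\sum_{z<p\leq2^j}\frac1p\left(\frac1{p\Pi}+\frac{2}{\sqrt j}\right)\leq\frac1{z\Pi}+O\left(\frac{\log j}{\sqrt j}\right).
\]
So for large $j$ we can fix $b\equiv c\pmod\Pi$ with $\sigma(b)\leq2/z$. This inequality forces $b\neq0$, and $\binom{k-1}{b}$ is odd for all $\ell$ in the class. From now on write $\Delta=\Delta_b(\ell)$. For large $\ell$ we have $4b\leq\ell$ and $9\Delta>\ell^2$, and $D$ is coprime to $2\ell\Delta$ by \eqref{eq:local}. We consider the primes $\ell\leq T$ in the class and let $T\to\infty$.

\emph{Step 2: $\Delta$ is usually squarefree.}
If $p^2\mid\Delta$, then $p>z$. By \eqref{eq:Deltab}, the prime $\ell$ then lies in one of at most two classes modulo $p^2$ if $p\nmid b$, and in one class modulo $p$ if $p\mid b$. By the Siegel--Walfisz theorem, the primes $p\leq(\log T)^2$ exclude a proportion at most
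\[
\sum_{p>z}\frac{2}{p(p-1)}+2\sigma(b)+o(1)=O(1/z)+o(1).
\]
The primes $(\log T)^2<p\leq T^{3/4}$ exclude at most $\sum_p2(T/p^2+1)=O(T/(\log T)^2)$ integers $\ell$. If $p>T^{3/4}$, then
\[
(\ell-2-4b)^2-wp^2=32b
\]
with $1\leq w<T^{1/2}$. For each $w$ this equation has $O_b(\log T)$ solutions with $\ell\leq T$. Indeed, for square $w$ it factors, and otherwise $\Qb(\sqrt w)$ has $O_b(1)$ ideals of norm $32b$, each with $O_b(\log T)$ generators of the relevant size. So these primes exclude $O_b(T^{1/2}\log T)$ values. Hence $b$ is good for all but a proportion $O(1/z)+o(1)$ of the primes $\ell$.

\emph{Step 3: the class number is usually small.}
Let $\chi_\ell:=\leg{D\Delta}{\cdot}$ and $Y:=BT^2$, and put
\[
S(\ell):=\sum_{z<p\leq(\log Y)^8,\ p\nmid b}\frac{\chi_\ell(p)}{p}.
\]
For $p$ in this sum, $\chi_\ell(p)$ depends only on $\ell\bmod p$. By \eqref{eq:Deltab}, its sum over all classes modulo $p$ is $\pm1$. So its mean over the invertible classes has absolute value at most $2/(p-1)$. By the Siegel--Walfisz theorem, the mean of $S(\ell)^2$ is therefore at most
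\[
\sum_{p>z}\frac1{p^2}+\Bigg(\sum_{p>z}\frac{2}{p(p-1)}\Bigg)^2+o(1)=O(1/z)+o(1).
\]
Thus $|S(\ell)|\leq1$ for all but a proportion $O(1/z)+o(1)$ of the primes $\ell$.

If $\Delta$ is squarefree, then $\chi_\ell$ is primitive of conductor at most $Y$. Each character arises from at most two values of $\ell$, so \eqref{eq:GS} fails for only $O_B(T^{1/2})$ of them. For all remaining $\ell$, the conditions \eqref{eq:local} and Mertens' theorem give
\begin{align*}
\log L(1,\chi_\ell)&\leq\sum_{p\leq B}\frac1p-\sum_{B<p\leq z}\frac1p+\sigma(b)+S(\ell)+O(1)\\
&\leq2\log\log B-\log\log z+O(1),
\end{align*}
with absolute implied constants. By the class number formula,
\[
h(D\Delta)=\frac{\sqrt{|D|\Delta}}{\pi}\,L(1,\chi_\ell)\ll\frac{\sqrt B\,(\log B)^2}{\log z}\,\ell.
\]
This is at most $\ell/200$ once $z$ is large in terms of $B$. The proposition follows, and with it Theorem~\ref{thm:rank}.
\end{proof}

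\end{document}
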